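\documentclass[11pt]{amsart}
\usepackage{amssymb,amsthm}
\newtheorem{thm}{Theorem}[section]
\newtheorem{corollary}[thm]{Corollary}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\Sp}{\mathbb S^N}
\newcommand{\Hy}{\mathbb H^{N+1}}
\newcommand{\E}{\mathbb E}
\newcommand{\cS}{\mathcal S}
\newcommand{\cU}{\mathcal U}
\newcommand{\cD}{\mathcal D}
\DeclareMathOperator{\Ent}{Ent}
\DeclareMathOperator{\dist}{dist}

\title[Sharp improved Sobolev embeddings]{Improved Sobolev embeddings with the sharp constant, and a sharp Fefferman--Phong inequality, for fractional Sobolev spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary 46E35; Secondary 26D10, 42B35}
\keywords{Refined Sobolev inequalities, Morrey spaces, best constants, Fefferman--Phong inequality, relative entropy}

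\begin{document}

\begin{abstract}
We prove the Morrey refinement of the Sobolev inequality in $\dot H^s(\R^N)$, due to Palatucci and Pisante, with the sharp Sobolev constant and the optimal interpolation exponent at the same time. The Morrey space of integrability $r$ carries a conformally invariant norm. The sharp inequality holds exactly for $r\ge r_*$, where $2^*-1<r_*\le 2^*-\delta_s$ and $\delta_s>0$ does not depend on the dimension. For $r>r_*$ the optimizers are the Aubin--Talenti functions. For every $r\geq1$ the sharp constant is retained with a power of the Morrey norm of the optimal order $1/N$. These results follow from a Fefferman--Phong inequality with the best constant.
\end{abstract}

\maketitle

\section{Introduction}

The Sobolev inequality has been strengthened in two ways. Refined inequalities insert a weak scale-invariant norm, which detects concentration, but they lose the best constant. Stability inequalities keep the best constant, but gain only a bounded factor. Here we prove an inequality with the advantages of both.

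Let $0<s<N/2$, $2^*=2N/(N-2s)$ and $\|u\|_{\dot H^s}=\|(-\Delta)^{s/2}u\|_{L^2}$. Lieb's theorem \cite{Lieb} gives
\begin{equation}\label{sob}
\cS\,\|u\|_{L^{2^*}}^2\le\|u\|_{\dot H^s}^2,\qquad
\cS=\frac{\Gamma(N/2+s)}{\Gamma(N/2-s)}\,|\Sp|^{2s/N},
\end{equation}
with equality exactly for the multiples of the \emph{bubbles}
\[
U(x)=|\Sp|^{-1/2^*}\Big(\frac{2\lambda}{\lambda^2+|x-x_0|^2}\Big)^{\frac{N-2s}2},\qquad \lambda>0,\ x_0\in\R^N .
\]
We call $\cU$ the set of these functions. They satisfy $\|U\|_{L^{2^*}}=1$.

Palatucci and Pisante \cite[Theorem 1.1]{PP} proved that, for $1\le r<2^*$ and $2/2^*\le\theta<1$,
\begin{equation}\label{PP}
\|u\|_{L^{2^*}}\le C\,\|u\|_{\dot H^s}^{\theta}\,\|u\|_{\mathcal L^{r,r(N-2s)/2}}^{1-\theta},
\end{equation}
where $\mathcal L^{r,\gamma}$ is the Morrey space.\footnote{The spaces and operators we use are described in Section~\ref{sec:spaces}.} The strongest case is the endpoint $\theta=2/2^*$. Versions with a Besov norm are due to G\'erard, Meyer and Oru \cite{GMO} and Ledoux \cite{Led}, and Van Schaftingen \cite{VS} covered general orders and exponents. None of these works identifies the best constant, so none of them recovers \eqref{sob}.

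A question about the best constant requires a choice of norm. We replace the balls in the Morrey norm by bubbles, and set
\begin{equation}\label{norm}
[u]_r:=\sup_{U\in\cU}\Big(\int_{\R^N}|u|^r\,U^{2^*-r}\,dx\Big)^{1/r},\qquad 1\le r\le 2^*.
\end{equation}
For $r<2^*$ this is an equivalent norm on $\mathcal L^{r,r(N-2s)/2}$ (Lemma~\ref{lem:morrey}). It is conformally invariant and nondecreasing in $r$. Moreover $[u]_{2^*}=\|u\|_{L^{2^*}}$, and $[U]_r=1$ for $U\in\cU$. Our main result is the following.

\begin{thm}\label{thm:main}
For every $s>0$ there is $\delta_s>0$ with the following property. For every $N>2s$ there is a number $r_*=r_*(N,s)$ with
\[
2^*-1<r_*\le 2^*-\delta_s
\]
such that, for $1\le r\le2^*$, the inequality
\begin{equation}\label{main}
\cS\int_{\R^N}|u|^{2^*}dx\ \le\ \|u\|_{\dot H^s}^2\,[u]_r^{2^*-2}\qquad\forall u\in\dot H^s(\R^N)
\end{equation}
holds if and only if $r\ge r_*$. If $r>r_*$, equality holds exactly for the multiples of the bubbles.
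\end{thm}

Inequality \eqref{main} is \eqref{PP} at the endpoint, with the best possible constant, and it implies \eqref{sob}. The theorem determines the length $2^*-r_*$ of the admissible range up to a factor depending only on $s$. Since $2^*-2=4s/(N-2s)$, it covers the quadratic Morrey space $\mathcal L^{2,N-2s}$, used in \cite{PP} to extract profiles, as soon as $N\ge 2s+4s/\delta_s$.

The theorem also shows that the sharp endpoint inequality is false on the full range $1\le r<2^*$. The full range is recovered if $\theta$ is increased.

\begin{corollary}\label{cor:all}
For every $s>0$ there is $c_s\in(0,2s)$ such that, for all $N>2s$, $1\le r<2^*$ and $1-c_s/N\le\theta\le1$,
\begin{equation}\label{all}
\|u\|_{L^{2^*}}\le\big(\cS^{-1/2}\|u\|_{\dot H^s}\big)^{\theta}\,[u]_r^{1-\theta}\qquad\forall u\in\dot H^s(\R^N).
\end{equation}
For $\theta<1-2s/N=2/2^*$ the inequality fails, even with an additional constant.
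\end{corollary}

The closest earlier results that keep the sharp constant are the stability estimates of Bianchi and Egnell \cite{BE} and Chen, Frank and Weth \cite{CFW}. They were obtained with the optimal dimensional order by Dolbeault, Esteban, Figalli, Frank and Loss \cite{DEFFL} for $s=1$, and by Chen, Lu and Tang \cite{CLT1,CLT2} for all $s$. For $u\ge0$ the squared $\dot H^s$-distance from $u$ to the multiples of the bubbles is $\|u\|_{\dot H^s}^2-\cS[u]_1^2$. For such $u$ those results therefore read
\begin{equation}\label{stab}
\cS\|u\|_{L^{2^*}}^2\le\Big(1-\frac{c_s}N\Big)\|u\|_{\dot H^s}^2+\frac{c_s}N\,\cS[u]_1^2 .
\end{equation}
Corollary~\ref{cor:all} replaces this arithmetic mean by the geometric mean, so it implies \eqref{stab} with our value of $c_s$. In contrast with \eqref{stab}, it forces $\|u\|_{L^{2^*}}\to0$ when $[u]_1\to0$ along a bounded sequence. We do not use the stability results in our proofs.

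We deduce \eqref{main} from an inequality for arbitrary potentials $V\ge0$. Put
\[
\{V\}_p:=\sup_{U\in\cU}\Big(\int_{\R^N}V^p\,U^{2^*-(2^*-2)p}\,dx\Big)^{1/p},\qquad 1\le p\le\frac N{2s}.
\]
For $p<N/2s$ this is an equivalent norm on $\mathcal L^{p,2sp}$. The Fefferman--Phong inequality \cite{Fef,SW} states that $\int V|u|^2\le C\{V\}_p\|u\|_{\dot H^s}^2$ when $p>1$.

\begin{thm}\label{thm:FP}
For every $s>0$ there is $\delta_s\in(0,1)$ such that, for all $N>2s$, all $p$ with $\frac{N}{2s(1+\delta_s)}\le p\le\frac N{2s}$ and all measurable $V\ge0$,
\begin{equation}\label{FP}
\cS\int_{\R^N}V|u|^2dx\le\{V\}_p\,\|u\|_{\dot H^s}^2\qquad\forall u\in\dot H^s(\R^N).
\end{equation}
Equality holds for $u=U\in\cU$ and $V=U^{2^*-2}$.
\end{thm}

The proof takes place on the sphere and gives effective constants. We choose the conformal frame that maximizes a subcritical norm of the ground state. In this frame a power of the ground state is a subgaussian probability density. For such densities we improve the sharp Hardy--Littlewood--Sobolev (HLS) inequality, by averaging it over conformal factors and applying a dimension-free entropy estimate. The gain is linear in a small parameter $\beta$, while the cost of changing the exponents is quadratic in $\beta$.

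Several ideas come from earlier work. The averaging is a finite version of the second variation argument of Frank and Lieb \cite{FL}. Improvements under a centering condition go back to Aubin \cite{Aub}. For their recent sharp forms see \cite{FJWX,WYY}; the first of these papers also averages a Sobolev deficit. Lemma~\ref{lem:gauss} is related to the improved logarithmic Sobolev inequalities of \cite{FIL,ELS,BDS}. We cut functions by height as in \cite{DEFFL}, split a kernel in the manner of Hedberg \cite{Hed}, and test with two bubbles as in \cite{Kon}.

We do not find the exact value of $r_*$, nor whether $\delta_s$ can be taken independent of $s$. The best constant in \eqref{PP} for the norm defined by balls is also left open.

The paper is organized as follows. Section~\ref{sec:spaces} collects the norms and operators. Section~\ref{sec:entropy} contains the entropy estimates, and Section~\ref{sec:HLS} the improved HLS inequalities. The results stated above are proved in Section~\ref{sec:proofs}.

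\section{Relevant function spaces and operators}\label{sec:spaces}

We fix $s>0$, let $N>2s$ be an integer, and write
\[
q=2^*,\qquad \tau=\frac{2s}N,\qquad \alpha=\frac{1+\tau}2,\qquad \sigma=1-\frac{2s}{\lfloor 2s\rfloor+1}.
\]
Then $\tau\le1-\sigma$, $\tau(1+\sigma)<1$ and $q=2/(1-\tau)\le2/\sigma$. Unless otherwise stated, \emph{the positive constants $c,C$ depend only on $s$}.

\subsection{Morrey spaces}
Up to a constant factor, the Morrey norm is given by $\|u\|_{\mathcal L^{r,\gamma}}^r=\sup_{x,R}R^{\gamma-N}\int_{B_R(x)}|u|^r$.

\begin{lemma}\label{lem:morrey}
Let $1\le r<q$.
\begin{itemize}
\item[(i)] The norms $[\,\cdot\,]_r$ and $\|\cdot\|_{\mathcal L^{r,r(N-2s)/2}}$ are equivalent, with constants depending on $N,s,r$.
\item[(ii)] If $0\le\kappa\le1$ and $1/\tilde r=\kappa/r+(1-\kappa)/q$, then $[u]_r\le[u]_{\tilde r}\le[u]_r^\kappa\|u\|_{L^q}^{1-\kappa}$.
\item[(iii)] If $u\in L^q$, the supremum in \eqref{norm} is attained.
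\end{itemize}
\end{lemma}

\begin{proof}
With $m=N-r(N-2s)/2>0$, the weight $U^{q-r}$ is a fixed multiple of $\lambda^{-m}(1+|x-x_0|^2/\lambda^2)^{-m}$. Restricting to $B_\lambda(x_0)$ gives one bound in (i). Summing over dyadic annuli gives the other, since $\sum_{k\ge0}2^{-2km}2^{km}<\infty$.

Part (ii) is H\"older's inequality for $u/U$ and the probability measure $U^qdx$. Part (iii) holds because $U^{q-r}\rightharpoonup0$ in $L^{q/(q-r)}$ as $|x_0|+|\log\lambda|\to\infty$.
\end{proof}

The same arguments apply to $\{V\}_p$. In particular it is nondecreasing in $p$.

\subsection{M\"obius transformations}
All integrals over $\Sp\subset\R^{N+1}$ refer to the uniform probability measure. Write points of the hyperbolic space $\Hy$ in polar coordinates, $z=(\rho,\eta)$ with $\rho\ge0$ and $\eta\in\Sp$, and set
\[
P_z(x)=(\cosh\rho-\sinh\rho\;x\cdot\eta)^{-1},\qquad x\in\Sp .
\]
Then $e^{-\rho}\le P_z\le e^\rho$ and $1/P_z(x)\ge e^\rho|x-\eta|^2/4$.

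The Jacobians $J_\Phi$ of the M\"obius maps $\Phi$ of $\Sp$ are exactly the functions $P_z^N$. If $J_\Phi=P_z^N$, then
\begin{equation}\label{mob}
|\Phi x-\Phi y|^2=P_z(x)P_z(y)|x-y|^2,
\end{equation}
and $J_{\Phi^{-1}}$ has the same parameter $\rho$. Hence
\begin{equation}\label{dual}
\int P_z^N\,\chi(P_z)=\int\chi(1/P_z)
\end{equation}
for bounded Borel functions $\chi$ on $[e^{-\rho},e^\rho]$. The integrals may be taken either in $x$ or in $\eta$. For $\nu\ge0$ we put
\[
h_\nu(z)=\int P_z^N\nu,\qquad\text{so that}\qquad\int h_\nu(\rho,\eta)\,d\eta=\int\nu .
\]

In the hyperboloid model, $L_x(z)=1/P_z(x)$ is a linear function of $z$. It satisfies $\Delta L_x=(N+1)L_x$ and $\nabla L_x\cdot\nabla L_y=L_xL_y-\frac12|x-y|^2$. Therefore $Q(z)=P_z(x)P_z(y)$ satisfies
\begin{equation}\label{lap}
\Delta Q^a=2a(2a-N)\,Q^a-a^2|x-y|^2Q^{a+1}.
\end{equation}

\subsection{Riesz kernels on the sphere}
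Let $b=|x-y|^2/4$ and $\xi=Nb$. For $t>0$ let $G_t$ be the integral operator with kernel
\[
K_t(x,y)=\frac{B(N/2,N/2)}{B(t,N/2)}\,b^{\,t-N/2},
\]
where $B$ is the beta function. We write $G=G_s$ and $K=K_s$.

Under $dy$ the variable $b$ has the law $\mathrm{Beta}(N/2,N/2)$. So $K_t(x,y)\,dy$ is a probability measure, under which $b$ has the law $\mathrm{Beta}(t,N/2)$. Since $cN^{-t}\le B(t,N/2)\le CN^{-t}$ for $s\le t\le2s$, we have
\begin{equation}\label{kern}
cK_t\le K\,\xi^{t-s}\le CK_t\quad(s\le t\le2s),\qquad\int_{\{\xi\le a\}}K(x,y)\,dy\le Ca^s\quad(a>0).
\end{equation}
The last bound follows from the beta density if $a\le N/2$, and is trivial otherwise.

By the Funk--Hecke formula (see \cite{Bec,FL}), $G_t$ acts on spherical harmonics of degree $\ell$ as multiplication by
\begin{equation}\label{eig}
g_t(\ell)=\frac{(N/2-t)_\ell}{(N/2+t)_\ell},\qquad (a)_\ell=a(a+1)\cdots(a+\ell-1).
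\end{equation}
The formula extends from $t<N/2$ to all $t>0$ by analyticity.

The sharp HLS inequality \cite{Lieb} states that $\langle f,G_tf\rangle\le\|f\|^2_{2N/(N+2t)}$ for $0<t<N/2$. In particular $G:L^{1/\alpha}\to L^q$ has norm one. Taking $f=(P_z^N\nu)^{1/2+t/N}$, we get
\begin{equation}\label{HLS}
\iint K_t\,\big(P_z(x)P_z(y)\big)^{\frac N2+t}\big(\nu(x)\nu(y)\big)^{\frac12+\frac tN}\le h_\nu(z)^{1+2t/N}.
\end{equation}
Also, \eqref{mob} gives the covariance
\begin{equation}\label{cov}
G\big(J_\Phi^\alpha\,f\circ\Phi\big)=J_\Phi^{1/q}\,(Gf)\circ\Phi .
\end{equation}

Finally, let $U_0$ be the bubble with $\lambda=1$ and $x_0=0$. Stereographic projection carries $U_0^q\,dx$ to the uniform measure, and the quotients $U/U_0$ to the functions $P_z^{N/q}$. If $u=U_0v$ and $V=U_0^{q-2}W$, then (see \cite{Bec,FL} for the first identity)
\begin{equation}\label{stereo}
\begin{gathered}
\|u\|_{\dot H^s}^2=\cS\langle v,G^{-1}v\rangle,\qquad\int_{\R^N}V|u|^2=\int W|v|^2,\\
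[u]_r=\sup_\Phi\|J_\Phi^{1/q}\,v\circ\Phi\|_r,\qquad\{V\}_p=\sup_\Phi\|J_\Phi^\tau\,W\circ\Phi\|_p .
\end{gathered}
\end{equation}
We also write $[v]_r$ and $\{W\}_p$ for the last two quantities.

\subsection{Balanced densities}
A \emph{density} is a function $\mu$ on $\Sp$, bounded between two positive constants, with $\int\mu=1$. For $0<\beta\le1/2$ we call it \emph{$\beta$-balanced} if
\begin{equation}\label{bal}
\int P_z^{\beta N}\mu\le1\qquad\forall z\in\Hy .
\end{equation}
To a density we attach two nonnegative numbers, its HLS deficit and a measure of its distance from the constant $1$:
\[
\cD=1-\langle\mu^\alpha,G\mu^\alpha\rangle,\qquad T=1-\int\mu^{1-\tau}.
\]
We also put $M=e^{1/\tau}$, $\bar\mu=\min\{\mu,M\}$, $\hat\mu=\mu\mathbf 1_{\{\mu>M\}}$ and $\mathsf e(t)=t\log t-t+1$.

Comparing second derivatives, we see that
\begin{equation}\label{taylor}
t^{1+\kappa}\le1+(1+\kappa)(t-1)+C\tau\,\mathsf e(t)\qquad\text{if }0\le\kappa\le2\tau,\quad 0\le t\le\max\{M,e^N\}.
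\end{equation}
Indeed, $t^\kappa\le C$ in this range.

\begin{lemma}\label{lem:cut}
For every density and every $0\le\kappa\le2\tau$,
\[
\tau\int\mathsf e(\bar\mu)\le CT,\qquad\int\hat\mu\le CT,\qquad\int\bar\mu^{1+\kappa}\le1+CT .
\]
\end{lemma}

\begin{proof}
We have $T=\int\varphi(\mu)$, where $\varphi(t)=(1-\tau)t+\tau-t^{1-\tau}\ge0$ and $\varphi(1)=\varphi'(1)=0$. On $(0,M]$ we have $\varphi''(t)=\tau(1-\tau)t^{-1-\tau}\ge c\tau/t$, so $\varphi\ge c\tau\mathsf e$ there. As $\varphi(\bar\mu)\le\varphi(\mu)$, the first bound follows.

The function $\varphi(t)/t$ increases on $[1,\infty)$, and $\varphi(M)/M\ge c\tau(\log M-1)=c(1-\tau)$. This gives the second bound. The third follows from the first and \eqref{taylor}.
\end{proof}

\section{Entropy estimates}\label{sec:entropy}

\subsection{Subgaussian vectors}
For a random vector $X$ in $\R^n$, let $\Ent(X)$ be the relative entropy of its law with respect to the standard Gaussian measure $\gamma_n$. Let $\Ent(X\mid A)$ be the average of this quantity over the conditional laws given $A$, and let $I$ denote mutual information. We write $X_t=\sqrt t\,X+\sqrt{1-t}\,Z$. Here and below $Z,Z',Z''$ are independent standard Gaussian vectors.

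We use convexity, data processing and the chain rule for relative entropy. In particular, $\Ent(X\mid A)=\Ent(X)+I(X;A)$. We also use two further standard facts.
\begin{itemize}
\item[(a)] Gross's inequality \cite{Gross}. If $X$ has law $f\gamma_n$, then $\Ent(X)\le\frac12\E|\nabla\log f(X)|^2$. Consequently $\Ent(X_t)\le t\Ent(X)$.
\item[(b)] If $\E e^{\lambda\cdot A}\le e^{w|\lambda|^2/2}$ for all $\lambda$, then the mean $m$ of any law $\pi$ satisfies $|m|^2\le2w\,D(\pi\,\|\,\mathrm{law}\,A)$, where $D$ is relative entropy. This is the variational formula for $D$, tested on linear functions.
\end{itemize}

For subgaussian vectors the factor $t$ in (a) improves to a multiple of $t^2$, in every dimension.

\begin{lemma}\label{lem:gauss}
Let $v\ge1$ and $\E e^{\lambda\cdot X}\le e^{v|\lambda|^2/2}$ for all $\lambda\in\R^n$. Then
\[
\Ent(X_t)\le8vt^2\Ent(X),\qquad0<t\le1/2 .
\]
\end{lemma}

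\begin{proof}
Assume $\Ent(X)<\infty$. Let $Y=(X+Z)/\sqrt2$ and $Y^\perp=(X-Z)/\sqrt2$, and let $f\gamma_n$ be the law of $Y$. Differentiating the Gaussian convolution gives
\[
\Sigma:=\nabla\log f(Y)=Y-\sqrt2\,\E[Z\mid Y]=\E[Y^\perp\mid Y].
\]
The pair $(Y,Y^\perp)$ is an orthogonal image of $(X,Z)$. By the chain rule and (b),
\begin{equation}\label{g1}
\Ent(X)=\Ent(Y)+\Ent(Y^\perp\mid Y)\ge\Ent(Y)+\tfrac12\E|\Sigma|^2 .
\end{equation}

Put $\vartheta=2t$, $A=\Sigma+Z'$ and $W=\sqrt\vartheta\,Y+\sqrt{1-\vartheta}\,Z''$. Then $W$ has the law of $X_t$. Its density with respect to $\gamma_n$ is $f_\vartheta(w)=\E f(\sqrt\vartheta\,w+\sqrt{1-\vartheta}\,Z)$. Hence
\[
\nabla\log f_\vartheta(W)=\sqrt\vartheta\,\E[\Sigma\mid W]=\sqrt\vartheta\,\E[A\mid W].
\]
By Jensen's inequality, $\E e^{\lambda\cdot A}\le e^{|\lambda|^2/2}\,\E e^{\lambda\cdot Y^\perp}\le e^{v|\lambda|^2}$. We apply (a), and then (b) to the conditional laws of $A$ given $W$:
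\begin{equation}\label{g2}
\Ent(X_t)\le\frac\vartheta2\,\E\big|\E[A\mid W]\big|^2\le2v\vartheta\,I(A;W).
\end{equation}

Next we apply (a) to the conditional laws of $Y$ given $A$:
\[
I(A;W)\le\Ent(W\mid A)\le\vartheta\Ent(Y\mid A)=\vartheta\big(\Ent(Y)+I(A;Y)\big).
\]
Finally $I(A;Y)\le\Ent(A\mid Y)=\frac12\E|\Sigma|^2$. By \eqref{g1} we get $I(A;W)\le\vartheta\Ent(X)$, and \eqref{g2} concludes the proof.
\end{proof}

\subsection{Poisson integrals of balanced densities}

\begin{prop}\label{prop:poisson}
Let $\mu$ be a $\beta$-balanced density and $0<\rho\le1/2$. Then $h=h_\mu(\rho,\cdot)$ satisfies
\[
\tau\int h\log h\,d\eta\le C\,\frac{\rho^4}\beta\,T .
\]
\end{prop}

\begin{proof}
Let $n=N+1$. Let $\omega\in\Sp$ have density $\mu$, let $R$ be an independent $\chi_n$ variable, and put $X=R\omega$. Then $\Ent(X)=\int\mu\log\mu$.

\smallskip
\emph{Step 1: $X$ is subgaussian.}
For $z=(\rho',\eta)$ and $a=\tanh\rho'$ we have
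\[
P_z(x)^{\beta N}\ge(1-a^2)^{\beta N/2}e^{\beta Na\,x\cdot\eta}.
\]
So \eqref{bal} gives $\E e^{\lambda\cdot\omega}\le e^{|\lambda|^2/(\beta N)}$ for $|\lambda|\le\beta N/2$. For larger $|\lambda|$ we use $|\omega|=1$. Thus $\E e^{\lambda\cdot\omega}\le e^{2|\lambda|^2/(\beta N)}$ for all $\lambda$.

Recall that $\E e^{aR^2}=(1-2a)^{-n/2}\le e^{4Na}$ for $0\le a\le1/4$. If $|\lambda|^2\le\beta N/8$, this gives $\E e^{\lambda\cdot X}\le e^{8|\lambda|^2/\beta}$. Otherwise we use $R|\lambda|\le R^2/4+|\lambda|^2$ to get $\E e^{\lambda\cdot X}\le e^{N+|\lambda|^2}\le e^{9|\lambda|^2/\beta}$. So $X$, and hence $X_{1/2}$, satisfies the hypothesis of Lemma~\ref{lem:gauss} with $v=18/\beta$.

\smallskip
\emph{Step 2: $\int h\log h\le\Ent(X_t)$ for $t=\tanh^2\rho$.}
Let $\zeta$ be an independent $\mathrm{Beta}(N/2,1/2)$ variable, and set
\[
Y=\sqrt\zeta\,\cosh\rho\;X_t+\sqrt{1-\zeta}\,Z'.
\]
Then $Y=\sinh\rho\,R'\omega+\tilde Z$, where $R'=\sqrt\zeta R$ is a $\chi_N$ variable, $\tilde Z$ is standard Gaussian, and $R',\omega,\tilde Z$ are independent. Given $\omega$, the density of $\eta=Y/|Y|$ is proportional to
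\[
\int_0^\infty\!\!\int_0^\infty r_1^Nr_2^{N-1}\exp\Big(-\frac{r_1^2+r_2^2}2+r_1r_2\tanh\rho\;\omega\cdot\eta\Big)\,dr_1\,dr_2 .
\]
Substitute $r_1=\sqrt a\,e^{y}$ and $r_2=\sqrt a\,e^{-y}$, and use $\int_\R e^{y-a\cosh2y}dy=e^{-a}\sqrt{\pi/(2a)}$. The double integral becomes a multiple of
\[
\int_0^\infty a^{N-1}e^{-a(1-\tanh\rho\;\omega\cdot\eta)}\,da .
\]
The conditional density is therefore $P_{(\rho,\eta)}(\omega)^N$, and $Y/|Y|$ has density $h$.

The Markov kernel taking $X_t$ to $Y/|Y|$ does not depend on $\mu$, and it maps $\gamma_n$ to the uniform measure. The claim follows by data processing.

\smallskip
\emph{Step 3: $\tau\Ent(X_{1/2})\le CT$.}
Let $m=\int(\mu-\bar\mu)$, so that $m\le CT$ by Lemma~\ref{lem:cut}. Write $\mu=(1-m)\mu_1+m\mu_2$ with $\mu_1=\bar\mu/(1-m)$, and use convexity. The contribution of $\mu_1$ to $\Ent(X_{1/2})$ is at most
\[
(1-m)\int\mu_1\log\mu_1=\int\bar\mu\log\bar\mu-(1-m)\log(1-m)\le\int\mathsf e(\bar\mu)\le\frac{CT}\tau .
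\]
For any law of $\omega$ we have $\Ent(X_{1/2})\le\Ent(X_{1/2}\mid X)=\frac n2\log2\le N$. So $\mu_2$ contributes at most $mN=2sm/\tau$, and the claim follows.

\smallskip
To conclude, note that $X_t$ has the law of $(X_{1/2})_{2t}$, and that $t\le\rho^2\le1/4$. Lemma~\ref{lem:gauss} gives $\Ent(X_t)\le32v\rho^4\Ent(X_{1/2})$. We combine this with Steps 2 and 3.
\end{proof}

\section{Improved Hardy--Littlewood--Sobolev inequalities}\label{sec:HLS}

\subsection{A lower bound for the deficit}
For a bounded real function $F$ on $\Sp$ and $t>0$, put
\[
\Gamma_t(z)=\iint K_t\,\big(P_z(x)P_z(y)\big)^{N/2+t}F(x)F(y).
\]

\begin{lemma}\label{lem:mean}
There is $\rho_0=\rho_0(s)\in(0,1/2]$ such that, for $0\le\rho\le\rho_0$,
\[
\int\Gamma_s(\rho,\eta)\,d\eta\ge\langle F,GF\rangle+c\rho^2\,\langle F,(G-G^2)F\rangle .
\]
\end{lemma}

\begin{proof}
Since $|x-y|^2K_t=\frac{4t}{N/2+t}K_{t+1}$, formula \eqref{lap} gives
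\begin{equation}\label{rec}
\Delta\Gamma_t=4t(N/2+t)\,(\Gamma_t-\Gamma_{t+1}).
\end{equation}
If $J_\Phi=P_z^N$, then \eqref{mob} shows that $\Gamma_t(z)=\langle F\circ\Phi^{-1},G_t(F\circ\Phi^{-1})\rangle$ for every $t$. We may therefore compare the functions $\Gamma_t$ through the eigenvalues \eqref{eig}.

The difference $\psi_t=g_t-g_{t+1}$ vanishes at $\ell=0$, and
\[
\psi_t(\ell)=\ell(\ell+N-1)\,\frac{(N/2-t)_{\ell-1}}{(N/2+t)_{\ell+1}},\qquad\ell\ge1 .
\]
Put $a=N/2-s\ge\sigma/2$. Then $\psi_s\ge0$ and $|\psi_{s+1}|\le\max\{1,1/a\}\,\psi_s$. Moreover, for $\ell\ge1$,
\[
\frac{\psi_s(\ell)}{g_s(\ell)}=\frac{\ell(\ell+N-1)}{(a+\ell-1)(N/2+s+\ell)}\ge\frac\ell{\ell+N},\qquad1-g_s(\ell)\le\min\Big\{1,\frac{4s\ell}N\Big\}.
\]
Hence $\psi_s\ge c\,g_s(1-g_s)$. Together with \eqref{rec}, these bounds show that $\Psi=\Gamma_s-\Gamma_{s+1}$ satisfies
\[
\Psi\ge0,\qquad|\Delta\Psi|\le CN\Psi,\qquad\Delta\Gamma_s\ge cN\Psi,\qquad\Psi(0)\ge c\langle F,(G-G^2)F\rangle .
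\]

The spherical means of a smooth function $\phi$ on $\Hy$, denoted by a bar, satisfy
\[
\overline\phi(\rho)-\phi(0)=\int_0^\rho\!\!\int_0^{\rho_1}\Big(\frac{\sinh\rho_2}{\sinh\rho_1}\Big)^N\,\overline{\Delta\phi}(\rho_2)\,d\rho_2\,d\rho_1 .
\]
For $\rho\le1$ the positive weight on the right has total mass between $c\rho^2/N$ and $C\rho^2/N$. Taking $\phi=\Psi$, we get $|\overline\Psi-\Psi(0)|\le C\rho_0^2\max_{[0,\rho_0]}\overline\Psi$ on $[0,\rho_0]$. If $C\rho_0^2\le1/3$, this implies $\overline\Psi\ge\Psi(0)/2$ there. Taking $\phi=\Gamma_s$ then proves the lemma.
\end{proof}

\begin{prop}\label{prop:deficit}
Every $\beta$-balanced density satisfies $\cD\ge c\beta T$.
\end{prop}

\begin{proof}
Let $F=\mu^\alpha$. The operator $G$ is a contraction on $L^1$ and from $L^{1/\alpha}$ to $L^q$. By the Riesz--Thorin theorem, $\|GF\|_2\le\|F\|_m$ with $\frac1m=\frac12+\frac\tau{1+\tau}$. Here $m\le2$ and $\alpha m=1-\kappa$, where $\kappa=\frac{\tau(1-\tau)}{1+3\tau}\in[\sigma\tau/4,\tau]$. Since $t\mapsto\int\mu^{1-t}$ is convex,
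\[
\|GF\|_2^2\le\int\mu^{1-\kappa}\le1-\frac\kappa\tau\,T\le1-cT .
\]
Thus $\langle F,(G-G^2)F\rangle\ge cT-\cD$.

Now let $0<\rho\le\rho_0$ and $h=h_\mu(\rho,\cdot)$, so that $h\le e^N$ and $\int h=1$. We use in turn Lemma~\ref{lem:mean}, \eqref{HLS}, \eqref{taylor} and Proposition~\ref{prop:poisson}:
\[
1-\cD+c\rho^2(cT-\cD)\le\int h^{1+\tau}\le1+C\tau\int h\log h\le1+C\frac{\rho^4}\beta\,T .
\]
It remains to choose $\rho^2=c'\beta$, with $c'=c'(s)$ small.
\end{proof}

\subsection{Changing the exponents}
For bounded $\nu\ge0$ put
\[
\Theta_\nu(a_1,a_2)=\langle\nu^{a_1},G\nu^{a_2}\rangle .
\]
This function is symmetric and convex in $(a_1,a_2)$, and $\Theta_\mu(\alpha,\alpha)=1-\cD$. We estimate it at two further points. The first lemma reduces the task to the large values of $\mu$.

\begin{lemma}\label{lem:reduce}
Let $\mu$ be a density, $0<a_1,a_2\le1$ and $1\le a_1+a_2\le1+2\tau$. Then
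\[
\Theta_\mu(a_1,a_2)\le1+CT+\Theta_{\hat\mu}(a_1,a_2).
\]
\end{lemma}

\begin{proof}
We expand using $\mu^{a_i}\le\bar\mu^{a_i}+\hat\mu^{a_i}$. Since $K$ is a symmetric Markov kernel, Young's inequality gives $\Theta_{\bar\mu}(a_1,a_2)\le\int\bar\mu^{a_1+a_2}$. Also
\[
\langle\hat\mu^{a_1},G\bar\mu^{a_2}\rangle\le M^{a_2}\int\hat\mu^{a_1}\le M^{a_1+a_2-1}\int\hat\mu\le e^2\int\hat\mu,
\]
and the other mixed term is treated in the same way. Lemma~\ref{lem:cut} concludes the proof.
\end{proof}

\begin{lemma}\label{lem:off}
Let $\gamma_0=\sigma/10$. Every density satisfies
\[
\Theta_\mu(\alpha+\gamma_0,\alpha-\gamma_0)\le1+CT .
\]
\end{lemma}

\begin{proof}
Put $\nu=\hat\mu$. By Lemmas~\ref{lem:reduce} and~\ref{lem:cut}, it suffices to bound $\Theta_\nu(\alpha+\gamma_0,\alpha-\gamma_0)$ by $C\int\nu$. Exchanging $x$ and $y$ shows that the region $\nu(y)\ge\nu(x)$ contributes no more than the region $0<\nu(y)\le\nu(x)$. On the latter put
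\[
w=\nu(y)/\nu(x)\le1,\qquad\zeta=\nu(x)^\tau\xi^s .
\]
The integrand is $K\,\nu(x)^{1+\tau}w^{\alpha-\gamma_0}$. We claim that
\begin{equation}\label{split}
w^{\alpha-\gamma_0}\le\min\{1,\zeta^{-3/2}\}+\zeta^\sigma w^{\alpha+\sigma\tau/2}.
\end{equation}
Indeed, if the left side exceeds the first term on the right, then $\zeta>1$ and $1/w<\zeta^{3/(2\alpha-2\gamma_0)}$. Since $3(\gamma_0+\sigma\tau/2)\le\sigma(2\alpha-2\gamma_0)$, it follows that $w^{-\gamma_0-\sigma\tau/2}\le\zeta^\sigma$. This proves \eqref{split}.

By \eqref{kern}, the set $\{y:\zeta\le a\}$ has $K(x,\cdot)$-measure at most $Ca\,\nu(x)^{-\tau}$. Hence $\int K\min\{1,\zeta^{-3/2}\}\,dy\le C\nu(x)^{-\tau}$, and the first term in \eqref{split} contributes at most $C\int\nu$.

Let $t=s(1+\sigma)<N/2$. By \eqref{kern} and the HLS inequality of order $t$, the second term contributes at most
\[
\iint K\xi^{s\sigma}\big(\nu(x)\nu(y)\big)^{\frac12+\frac tN}\le C\Big(\int\nu\Big)^{1+2t/N}\le C\int\nu .\qedhere
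\]
\end{proof}

\begin{lemma}\label{lem:super}
If $\beta\le\sigma$, every $\beta$-balanced density satisfies
\[
\Theta_\mu\Big(\alpha+\frac{\beta\tau}4,\alpha+\frac{\beta\tau}4\Big)\le1+\frac C\beta\,T .
\]
\end{lemma}

\begin{proof}
Put $t=s(1+\beta/2)<N/2$, $\nu=\hat\mu$ and $F=\nu^{1/2+t/N}=\nu^{\alpha+\beta\tau/4}$. As before, it suffices to prove that $\langle F,GF\rangle\le C\beta^{-1}\int\nu$.

Fix $\rho\ge0$. By \eqref{bal} and $P_z\le e^\rho$, we have $h_\nu(\rho,\eta)\le e^{(1-\beta)N\rho}$. Integrating \eqref{HLS} in $\eta$ therefore gives
\begin{equation}\label{avg}
\iint K_t\,k\,F(x)F(y)\le e^{2t(1-\beta)\rho}\int\nu,\qquad k(x,y):=\int\big(P_z(x)P_z(y)\big)^{N/2+t}d\eta .
\end{equation}
We claim that
\begin{equation}\label{klow}
k(x,y)\ge c\,e^{2t\rho}\qquad\text{whenever }\xi\le e^{-2\rho}.
\end{equation}
Let $\E$ denote the mean with respect to the probability measure $P_z(x)^Nd\eta$. Jensen's inequality gives
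\[
\log k\ge2t\,\E\log P_z(x)-(N/2+t)\log\E\frac{P_z(x)}{P_z(y)} .
\]
By \eqref{dual},
\[
\E\log P_z(x)=\int\log\frac1{P_z(x)}\,d\eta\ge\rho+\int\log\frac{|x-\eta|^2}4\,d\eta\ge\rho-2\log2 .
\]
Here we used that the logarithm of a $\mathrm{Beta}(N/2,N/2)$ variable has mean at least $-2\log2$.

Again by \eqref{dual}, $\E P_z(x)=\cosh\rho$. Taking the mean of the identity $P_z(x)(\cosh\rho-\sinh\rho\;x\cdot\eta)=1$ and using rotational symmetry, we find $\E[P_z(x)\eta]=\sinh\rho\;x$. Thus
\[
\E\frac{P_z(x)}{P_z(y)}=\cosh^2\rho-\sinh^2\rho\;x\cdot y=1+\frac{2\xi\sinh^2\rho}N .
\]
Since $N/2+t<N$, the claim \eqref{klow} follows.

Taking $e^{-2\rho}=2^{-j}$ in \eqref{avg} and \eqref{klow}, we obtain
\[
\iint_{\{\xi\le2^{-j}\}}K_t\,F(x)F(y)\le C\,2^{-js\beta}\int\nu,\qquad j\ge0 .
\]
By \eqref{kern}, $K\le CK_t\,\xi^{-s\beta/2}$. On $\{\xi>1\}$ we use the HLS inequality of order $t$, and on $\{\xi\le1\}$ we sum over dyadic shells. This gives
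\[
\langle F,GF\rangle\le C\Big(1+\sum_{j\ge0}2^{-js\beta/2}\Big)\int\nu\le\frac C\beta\int\nu .\qedhere
\]
\end{proof}

We can now prove the inequality on which the main results rest.

\begin{prop}\label{prop:key}
There is $\beta=\beta(s)\in(0,\sigma/40]$ such that every $\beta$-balanced density satisfies $\Theta_\mu(a_1,a_2)\le1$, where
\[
a_2=\frac\alpha{1-\beta},\qquad a_1=1+\tau(1+\beta^4)-a_2 .
\]
\end{prop}

\begin{proof}
Let $0<\beta\le\sigma/40$; the constants below do not depend on $\beta$. Put $\gamma=a_2-a_1$, so that $|\gamma|\le4\beta\le\gamma_0$. By convexity,
\begin{equation}\label{mid}
2\,\Theta_\mu(a_1,a_2)\le\Theta_\mu(\alpha-\gamma,\alpha+\gamma)+\Theta_\mu(\alpha+\beta^4\tau,\alpha+\beta^4\tau).
\end{equation}

With $L=\log(\mu(x)/\mu(y))$, the symmetry of $K$ gives
\[
\Theta_\mu(\alpha-\gamma,\alpha+\gamma)=\iint K\,\mu(x)^\alpha\mu(y)^\alpha\cosh(\gamma L).
\]
We have $\cosh(\gamma L)-1\le(\gamma/\gamma_0)^2(\cosh(\gamma_0L)-1)$. By Lemma~\ref{lem:off}, the first term on the right of \eqref{mid} is thus at most $1-\cD+C\beta^2(\cD+T)$.

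By convexity and Lemma~\ref{lem:super}, the second term is at most
\[
(1-4\beta^3)(1-\cD)+4\beta^3\Big(1+\frac C\beta\,T\Big)\le1-\cD+C\beta^2(\cD+T).
\]
Finally, $T\le C\cD/\beta$ by Proposition~\ref{prop:deficit}. Hence $\Theta_\mu(a_1,a_2)\le1-(1-C\beta)\cD$, and we fix $\beta$ so small that $C\beta\le1$.
\end{proof}

\section{Sharp improved Sobolev inequalities}\label{sec:proofs}

\subsection{Arbitrary potentials}

\begin{proof}[\bf Proof of Theorem~\ref{thm:FP}]
Let $\beta,a_1,a_2$ be as in Proposition~\ref{prop:key}, and put $\delta_s=\beta^4$. By monotonicity in $p$ we may assume that $1/p=\tau(1+\delta_s)$. Then $p>1$ and $a_1+a_2=1+1/p$.

We work on the sphere by means of \eqref{stereo}. Replacing $W$ by $\min\{W,k\}+1/k$ increases $\{W\}_p$ by at most $1/k$. By Fatou's lemma we may thus assume that $W$ is bounded between positive constants.

Let $\Lambda$ be the norm on $L^2(\Sp)$ of the compact self-adjoint operator $W^{1/2}GW^{1/2}$. Since $\int W|v|^2\le\Lambda\langle v,G^{-1}v\rangle$, it suffices to prove that $\Lambda\le\{W\}_p$.

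The kernel is positive, so there is a nonnegative eigenfunction for $\Lambda$. Multiplying it by $W^{1/2}$, we obtain a nonzero $f\ge0$ with
\begin{equation}\label{EL}
\Lambda f=W\,Gf .
\end{equation}
The function $K(x,\cdot)$ has a positive lower bound and belongs to $L^m$ for some $m>1$. So $f$ has a positive lower bound, and finitely many applications of Young's inequality to \eqref{EL} show that $f$ is bounded.

For a M\"obius map $\Phi$, put $f_\Phi=J_\Phi^\alpha\,f\circ\Phi$ and $W_\Phi=J_\Phi^\tau\,W\circ\Phi$. By \eqref{cov}, this pair also solves \eqref{EL}. Since $1/a_2=(1-\beta)/\alpha$, a change of variables gives
\[
\int f_\Phi^{1/a_2}=\int f^{1/a_2}\,J_{\Phi^{-1}}^\beta .
\]
The function $z\mapsto\int f^{1/a_2}P_z^{\beta N}$ is continuous and tends to zero at infinity. Hence the left side is maximal at some $\Phi$. We replace $(f,W)$ by $(f_\Phi,W_\Phi)$, which does not change $\{W\}_p$, and normalize $f$ so that $\mu=f^{1/a_2}$ has integral one. By maximality, $\mu$ is a $\beta$-balanced density.

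Now multiply \eqref{EL} by $\mu^{a_1}/W$ and integrate. Proposition~\ref{prop:key} gives
\[
\Lambda\int\frac{\mu^{1+1/p}}W=\Theta_\mu(a_1,a_2)\le1 .
\]
On the other hand, by H\"older's inequality,
\[
1=\Big(\int\mu\Big)^{1+1/p}\le\|W\|_p\int\frac{\mu^{1+1/p}}W .
\]
Therefore $\Lambda\le\|W\|_p\le\{W\}_p$. The statement on equality follows from $\{U^{q-2}\}_p=1$ and $\|U\|_{\dot H^s}^2=\cS$.
\end{proof}

\subsection{Two interacting bubbles}
In this subsection the constants may also depend on $N$.

\begin{prop}\label{prop:two}
Inequality \eqref{main} is false for $r=q-1$.
\end{prop}

\begin{proof}
On the sphere, the inequality reads
\begin{equation}\label{false}
\int|v|^q\le\langle v,G^{-1}v\rangle\,[v]_{q-1}^{q-2}.
\end{equation}
Put $U_w=P_w^{N/q}$ for $w\in\Hy$, so that $U_0=1$ here. By \eqref{cov}, $G^{-1}U_w=U_w^{q-1}$. The M\"obius maps permute these functions, acting on $w$ by the isometries of $\Hy$. Hence
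\[
\int U_w^{q-1}U_{w'}=\phi(\dist(w,w')),
\]
where $\phi$ is continuous, $\phi(0)=1$, $\phi<1$ on $(0,\infty)$ and $\phi(\infty)=0$.

Take $z=(\rho,\eta)$ with $\rho\to\infty$, and set
\[
v=1+U_z,\qquad\varepsilon=\phi(\rho),\qquad J=\int(v^{q-1}-1).
\]
Then $0<J\le C\int(U_z+U_z^{q-1})=2C\varepsilon$. An isometry exchanging $0$ and $z$ leaves $v$ invariant. Therefore
\begin{equation}\label{two1}
\int v^q=2\int v^{q-1}=2(1+J),\qquad\langle v,G^{-1}v\rangle=2(1+\varepsilon).
\end{equation}

Next we estimate $[v]_{q-1}^{q-1}=\max_w\int v^{q-1}U_w$, which is at least $1$. We have $|v^{q-1}-1-U_z^{q-1}|\le C(U_z+U_z^{q-2})$, and the right side tends to zero in $L^{q/(q-1)}$. So, uniformly in $w$,
\[
\int v^{q-1}U_w=\phi(\dist(w,0))+\phi(\dist(w,z))+o(1).
\]
By symmetry we can choose a maximizer $w$ with $\dist(w,z)\ge\rho/2$. Then $\phi(\dist(w,0))\ge1-o(1)$, so $w\to0$ and $U_w\to1$ uniformly. Consequently
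\begin{equation}\label{two2}
[v]_{q-1}^{q-1}=\int U_w+\int(v^{q-1}-1)U_w\le1+(1+o(1))J .
\end{equation}
Inserting \eqref{two1} and \eqref{two2} in \eqref{false} gives $J\le\varepsilon+\frac{q-2}{q-1}J+o(\varepsilon)$, that is,
\begin{equation}\label{two3}
J\le(q-1)\varepsilon+o(\varepsilon).
\end{equation}

However, $(1+t)^{q-1}-1-(q-1)t$ is nonnegative for $t\ge0$, and it is at least $t^{q-1}/2$ for $t$ above some constant $L$. By \eqref{dual}, for large $\rho$,
\[
J-(q-1)\varepsilon\ge\frac12\int_{\{U_z\ge L\}}U_z^{q-1}=\frac12\int_{\{U_z\le1/L\}}U_z\ge\frac14\,e^{-N\rho/q}.
\]
In the last step we used that $U_z\ge e^{-N\rho/q}$ and that $U_z\to0$ in measure. Since $N/q<N/2$, we also have
\[
\varepsilon\le e^{-N\rho/q}\int\big(|x-\eta|^2/4\big)^{-N/q}dx\le Ce^{-N\rho/q}.
\]
Thus $J\ge(q-1+c)\varepsilon$, which contradicts \eqref{two3}.
\end{proof}

\subsection{The range of exponents and the optimizers}

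\begin{proof}[\bf Proof of Theorem~\ref{thm:main}]
Apply Theorem~\ref{thm:FP} with $V=|u|^{q-2}$ and $1/p=\tau(1+\delta_s)$. Since $q-2=q\tau$, we have $\{V\}_p=[u]_{r_0}^{q-2}$, where
\[
r_0=p(q-2)=\frac q{1+\delta_s}\le q-\delta_s .
\]
So \eqref{main} holds for $r=r_0$.

By Lemma~\ref{lem:morrey}(ii), the map $r\mapsto[u]_r$ is nondecreasing and right-continuous. Hence the set of $r\in[1,q]$ for which \eqref{main} holds is a closed interval $[r_*,q]$ with $r_*\le r_0$. Proposition~\ref{prop:two} shows that $r_*>q-1$.

Multiples of bubbles give equality. Conversely, suppose that $u\ne0$ gives equality for some $r>r_*$. Comparing with \eqref{main} at $r_*$, we get $[u]_r\le[u]_{r_*}$. Let $U$ attain $[u]_{r_*}$, by Lemma~\ref{lem:morrey}(iii). Then
\[
\|u/U\|_{L^r(U^qdx)}\le\|u/U\|_{L^{r_*}(U^qdx)},
\]
which forces $|u|/U$ to be constant. Thus $[u]_r=\|u\|_{L^q}$, and $u$ gives equality in \eqref{sob}. By Lieb's theorem, $u$ is a multiple of a bubble.
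\end{proof}

\begin{proof}[\bf Proof of Corollary~\ref{cor:all}]
Normalize $\|u\|_{\dot H^s}^2=\cS$, so that $[u]_1\le[u]_r\le\|u\|_{L^q}\le1$. Define $\kappa\in(0,1)$ by $1/r_0=\kappa+(1-\kappa)/q$. Then $\kappa\ge\delta_s/q\ge\delta_s\sigma/2$. By \eqref{main} and Lemma~\ref{lem:morrey}(ii),
\[
\|u\|_{L^q}\le[u]_{r_0}^{\tau}\le[u]_1^{\kappa\tau}\le[u]_r^{1-\theta}\qquad\text{whenever }0\le1-\theta\le\kappa\tau .
\]
This proves \eqref{all} with $c_s=s\sigma\delta_s$.

For the last assertion, take the sum of $k$ translates of a fixed nonzero function in $C_0^\infty(\R^N)$. If the translates are far enough apart, the $L^q$ norm is comparable to $k^{1/q}$ and the $\dot H^s$ norm to $k^{1/2}$. The Morrey norm stays bounded independently of $k$, because $r<q$. Letting $k\to\infty$ shows that $\theta\ge2/q$ is necessary.
\end{proof}

\end{document}
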